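\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Defect Turnover, Jumps and Self-Diffusion in the Network Glass SiO$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of amorphous SiO$_2$ show that jumps and coordination defects are strongly correlated, but not how much transport the defects carry. We study this question analytically. For any dynamics of a connected bond network, each trajectory splits into a bounded part and a barycentric part that moves only when bonds form or break. The second part alone determines the diffusion constant, and each of its jump clusters is led by an atom whose bonds have changed. For a tree-like network with mobile five-fold Si and three-fold O we bound the diffusion constants from both sides by the defect turnover rates, essentially defect fraction divided by defect lifetime. For rare defects we obtain the exact coefficients, the spatial profile of the jumps, and a defect--jump correlation that diverges as the inverse defect fraction. The activation energies of defect fraction and lifetime should thus add up to that of diffusion. Published data give sums of $4.92$ and $5.07$~eV, compared with $4.66$ and $5.18$~eV for diffusion.
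\end{abstract}
\maketitle

\section{Introduction}

Silica is the standard example of a strong glass former. At low temperature it is an almost perfect network of corner-sharing tetrahedra, and its transport coefficients follow Arrhenius laws. For the BKS potential \cite{bks}, Horbach and Kob \cite{hk} found activation energies of $4.66$~eV for O diffusion and $5.18$~eV for Si diffusion. The most frequent coordination defects in their melt are five-fold Si and three-fold O.

Vollmayr-Lee and Zippelius \cite{vz} followed such defects in time-averaged trajectories. They measured defect fractions and lifetimes and established a strong correlation between defects and single-particle jumps. They left open whether defects set the temperature dependence of the slow dynamics, how jumps and defects are correlated in space, and what happens in other network formers. They also noted that the activation energy of the jump fraction, $2.89$~eV, is far below those of diffusion.

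Other simulations add to this picture. Defects assist mobility but are not required for it \cite{vogel}, and they are associated with low barriers \cite{yu}. Hopping atoms are transiently under-coordinated \cite{kumar}, whereas most rearrangements under shear leave the bonds intact \cite{kats}. Back-and-forth motion accounts for a large part of the activation energy of diffusion \cite{anna}. Closest to our aim, Hung {\it et al.} \cite{hung} wrote the diffusion constant as the rate of coordination changes times a squared displacement per change. In these studies the link between local events and diffusion has to be measured. It can be calculated for crystals, where formation and migration energies add \cite{mehrer}, but that calculation needs a fixed lattice. To our knowledge no controlled counterpart exists for a network whose atoms are held only by each other.

Here we supply one. We use three known tools: the barycentric placement of a graph \cite{tutte}, the Gaussian tree network of rubber elasticity \cite{flory}, and the variational formula for diffusion constants \cite{kv}. The last has been applied to kinetically constrained models \cite{tb} and to crystalline solids \cite{trinkle}. Transport by over-coordinated atoms is an old idea \cite{brawer}, and bond-swap dynamics is familiar from vitrimers \cite{sls}. What is new is the exact connection between bond changes, jump clusters and diffusion, and the solution of the network model.

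Section~\ref{sec:model} contains the definitions. The results of section~\ref{sec:bonds} hold for any potential, including BKS. Those of sections~\ref{sec:diff} and \ref{sec:jumps} are derived for a mean-field model with general valences. We compare with published data in section~\ref{sec:data} and conclude in section~\ref{sec:summary}. No new simulations are reported.

\section{Models and Definitions}
\label{sec:model}

\subsection{Bond network of time-averaged trajectories}

Consider $N$ atoms with masses $m_i$ in a periodic box, with the center of mass at rest. Let $\overline{\mathbf r}_i$ be the unfolded, time-averaged positions. An Si atom and an O atom are bonded if their separation
$\mathbf b_{ij}=\overline{\mathbf r}_j-\overline{\mathbf r}_i+\mathbf n_{ij}$
is shorter than a cutoff $r_{\rm min}$. Here $\mathbf n_{ij}$ is a lattice vector of the box, which we regard as part of the bond. We assume only that the network is connected in every time frame.

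The {\em barycentric positions} $\mathbf h_i$ are the unique solution of
\begin{equation}
\sum_{j\ {\rm bonded\ to}\ i}(\mathbf h_j-\mathbf h_i+\mathbf n_{ij})=0,
\qquad \sum_i m_i\mathbf h_i=\sum_i m_i\overline{\mathbf r}_i .
\label{eq:h}
\end{equation}
Each atom is thus placed at the centroid of its neighbors. The $\mathbf h_i$ depend only on the list of bonds.

\subsection{Tree network with mobile defects}

The model has two species with valences $z_A\ge3$ and $z_B\ge2$. For silica, $z_{\rm Si}=4$ and $z_{\rm O}=2$. If $\alpha$ denotes one species, $\beta$ always denotes the other. An $\alpha$ atom is either normal, with $z_\alpha$ bonds to $\beta$ atoms, or a defect, with $z_\alpha+1$ bonds. The defect fraction is $M_\alpha$. Bonds are Gaussian springs with mean square length $b^2$, and atoms perform Brownian motion with bare diffusion constant $D_0$.

Defects move by pivots. An atom bonded to a defect releases this bond and binds to a normal atom, which becomes the new defect. We neglect rings and treat new partners as independent. This leads to the following rules, which define the model.

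Seen from a tagged atom $o$, the network is an infinite tree. An atom $v$ at depth $n$ is $n$ bonds away from $o$. It is attached to its parent by a bond $e_v$, which also has depth $n$. A {\em branch} is a bond together with everything beyond it. In equilibrium all coordinations and all bond vectors $\mathbf b_e$, directed away from $o$, are independent. The tagged atom is a defect with probability $M_\alpha$. Any other atom is reached through a bond, and is therefore a defect with probability $(z_\alpha+1)M_\alpha/(z_\alpha+M_\alpha)$. The transitions at an $\alpha$ atom $v$ are:
\begin{enumerate}
\item[(i)] If $v$ is normal, it gains a branch at rate $a_\alpha$.
\item[(ii)] If $v$ is a defect, it loses each of its outgoing branches at rate $w_\alpha/(z_\alpha+1)$.
\item[(iii)] If $v\ne o$ is a defect, its parent pivots away at rate $w_\alpha/(z_\alpha+1)$. The branch containing $v$ is replaced by a new one that again starts with a defect.
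\end{enumerate}
New branches are drawn from equilibrium, and no atom moves during a transition. Detailed balance holds if $(1-M_\alpha)a_\alpha=M_\alpha w_\alpha$.

The normalized defect autocorrelation of Ref.~\cite{vz} is then $e^{-t/\tau_\alpha}$, with lifetime $\tau_\alpha=1/(a_\alpha+w_\alpha)$. The rate at which defects visit a given atom is the {\em turnover rate}
\begin{equation}
\Gamma_\alpha=M_\alpha w_\alpha=\frac{M_\alpha(1-M_\alpha)}{\tau_\alpha}.
\label{eq:Gamma}
\end{equation}
Transitions (i) and (ii) each have mean rate $\Gamma_\alpha$ at $o$, and $z_\alpha\Gamma_\alpha/(z_\alpha+M_\alpha)$ at any other atom. Transition (iii) has mean rate $\Gamma_\alpha/(z_\alpha+M_\alpha)$.

It is useful to view each bond as a unit resistor \cite{lp}. In the perfect tree, a branch leading into an $\alpha$ atom has resistance
\begin{equation}
\rho_\alpha=1+\frac{\rho_\beta}{z_\alpha-1},
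\qquad \rho_{\rm Si}=2,\quad \rho_{\rm O}=3 .
\end{equation}
Defects can only lower these values. We write $N_n$ for the mean number of atoms at depth $n$, and $N_n^0$ for its value in the perfect tree.

\section{Bond Changes and Displacements}
\label{sec:bonds}

\subsection{Jump clusters}

Compare any two frames, and call an atom {\em rebonded} if its bonds differ between them. Choose a threshold $\delta\ge0$. A jump cluster is a connected component, in either network, of the atoms with $|\Delta\mathbf h_i|>\delta$.

{\em In every jump cluster the largest displacement is attained by a rebonded atom.}

To see this, subtract Eq.~(\ref{eq:h}) for the two frames. If $i$ is not rebonded, $\Delta\mathbf h_i$ is the mean of $\Delta\mathbf h_j$ over its neighbors. Suppose that $i$ also maximizes $|\Delta\mathbf h|$ in its cluster. No neighbor moves further than $i$, so all neighbors must have the same vector $\Delta\mathbf h_j=\Delta\mathbf h_i$. They are then maximizers too. If no maximizer were rebonded, this equality would spread through the whole network, contradicting $\sum_i m_i\Delta\mathbf h_i=0$.

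A single bond change alters the coordination of both partners by one. Each of them is therefore a defect before or after the change, although time averaging can hide a very short defect episode. For barycentric trajectories, the statistical correlation of Ref.~\cite{vz} thus becomes a rule without exceptions.

\subsection{Long time displacement}

Let a bond be added between atoms $p$ and $q$, whose barycentric separation is $\mathbf d=\mathbf h_q-\mathbf h_p+\mathbf n_{pq}$. In the network without this bond, let $\psi_i$ be the potential of a unit current from $p$ to $q$, with $\sum_i m_i\psi_i=0$. Let $R=\psi_p-\psi_q$ be the resistance.

The new bond enters Eq.~(\ref{eq:h}) as a source at $p$ and a sink at $q$, with strength equal to the new separation $\mathbf d'$. Hence $\Delta\mathbf h_i=\psi_i\mathbf d'$ and $\mathbf d'=\mathbf d-R\mathbf d'$, so that
\begin{equation}
\Delta\mathbf h_i=\frac{\psi_i\,\mathbf d}{1+R}.
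\label{eq:dipole}
\end{equation}
Removing the bond gives the opposite displacement. Several changes between two frames can be treated one at a time. If additions are made first, the network stays connected.

Next consider the remainder $\mathbf u_i=\overline{\mathbf r}_i-\mathbf h_i$. Let $I_e$ be the unit current from atom $i$ to atom $j$, and $\mathbf d_e$ the barycentric bond vectors. Current conservation gives $\mathbf u_j-\mathbf u_i=\sum_e I_e(\mathbf b_e-\mathbf d_e)$. Since $I_e$ is a potential difference, Eq.~(\ref{eq:h}) gives $\sum_eI_e\mathbf d_e=0$. The current has no directed loops, so it is an average over simple paths and $\sum_e|I_e|<N$. Together with $\sum_im_i\mathbf u_i=0$, this yields $|\mathbf u_i|\le Nr_{\rm min}$ at all times.

A bounded term does not affect a transport coefficient, as is known from the gauge invariance of Green--Kubo formulas \cite{mub}. For every system size we therefore have
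\begin{equation}
D_\alpha=\lim_{t\to\infty}\frac1{6t}
\Big\langle\Big|\sum_{{\rm bond\ changes\ in}\ [0,t]}
\pm\frac{\psi_i\,\mathbf d}{1+R}\Big|^2\Big\rangle ,
\label{eq:exact}
\end{equation}
where $i$ is an $\alpha$ atom and the upper sign refers to additions.

Jumps that preserve the bonds, such as flips of an Si--O--Si bridge, change only $\mathbf u_i$. They may influence when bonds break, but they add no term to Eq.~(\ref{eq:exact}). A bond that opens and closes again, with no other change in between, adds two terms that cancel. The fraction of jumping atoms therefore need not share the activation energy of diffusion.

\section{Defects and Diffusion}
\label{sec:diff}

The terms in Eq.~(\ref{eq:exact}) are correlated. In the tree model we can control these correlations completely.

\subsection{Diffusion constants from defect lifetimes}

For a tagged $\alpha$ atom define
\begin{equation}
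k=\frac{\Gamma_A}{z_A+1}+\frac{\Gamma_B}{z_B+1},\qquad
S_m=\sum_{n>m}\frac n{N_n},\qquad
K=\sum_{m\ge0}N_m\frac{S_m^2}{S_0^2}.
\end{equation}
The sums converge because $N_n$ grows exponentially. With $g_0=(z_A-1)(z_B-1)$, define also
\begin{equation}
\Phi_\alpha(c)=\frac{b^2}3\left[\frac{\Gamma_\alpha\rho_\beta}{z_\alpha(z_\alpha+1)}
+\frac{g_0}{z_\alpha(g_0-1)}\Big(c_\beta+\frac{c_\alpha}{z_\beta-1}\Big)\right],
\label{eq:Phi}
\end{equation}
to be evaluated with one of the two sets of coefficients
\begin{equation}
c^+_\alpha=\Gamma_\alpha\left[\frac{\rho_\beta}{z_\alpha(z_\alpha-1)}+q_\alpha\right],\qquad
c^0_\alpha=\Gamma_\alpha\left[\frac{\rho_\beta}{z_\alpha(z_\alpha-1)}+\frac{p_\alpha q_\alpha}{p_\alpha+q_\alpha}\right].
\label{eq:c}
\end{equation}
Here $p_\alpha=\rho_\beta(z_\alpha+1)/z_\alpha$ and $q_\alpha=(z_\alpha+\rho_\beta)/z_\alpha^2$.

Our main result is that, {\em for all defect fractions, lifetimes and mobilities,}
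\begin{equation}
\left[\frac{3}{b^2kS_0}+\frac K{D_0}\right]^{-1}\le D_\alpha\le\Phi_\alpha(c^+).
\label{eq:bounds}
\end{equation}
{\em Moreover, if $M_A,M_B\to0$ at fixed $\Gamma_A,\Gamma_B$, while $D_0\tau_A/b^2$ and $D_0\tau_B/b^2$ tend to infinity, then}
\begin{equation}
D_\alpha\to\Phi_\alpha(c^0).
\label{eq:limit}
\end{equation}
This limit describes rare defects that live much longer than a vibration, which is the regime of Ref.~\cite{vz}.

To evaluate $S_0$, note that an atom other than $o$ has on average
$\mu_\alpha=z_\alpha(z_\alpha-1+2M_\alpha)/(z_\alpha+M_\alpha)$ children. With $g=\mu_A\mu_B$, summing odd and even depths separately gives
\begin{equation}
S_0=\frac{1+1/g+2/\mu_\beta}{(z_\alpha+M_\alpha)(1-1/g)^2}.
\end{equation}
For perfect silica this is $15/8$ for Si and $9/4$ for O. Furthermore,
\begin{equation}
c^+_{\rm Si}=\tfrac{11}{16}\Gamma_{\rm Si},\quad c^+_{\rm O}=2\Gamma_{\rm O},\qquad
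c^0_{\rm Si}=\tfrac{43}{67}\Gamma_{\rm Si},\quad c^0_{\rm O}=\tfrac74\Gamma_{\rm O}.
\end{equation}
Table~\ref{tab:coef} lists the resulting coefficients. The upper bound exceeds the lower one by at most $20\%$. Defect fractions up to $1.2\%$, the largest SiO or OSi fraction reported in Ref.~\cite{vz}, reduce $S_0$ by less than $4\%$.

\begin{table}[h]
\caption{Coefficients of $b^2\Gamma_{\rm Si}$ and $b^2\Gamma_{\rm O}$ in the diffusion constants. The lower bound is given for $M_\alpha\to0$ and $D_0\to\infty$.}
\label{tab:coef}
\begin{tabular}{llccc}
\hline\hline
 & & lower bound & exact limit & upper bound\\ \hline
$D_{\rm Si}$ & $\Gamma_{\rm Si}$ & $1/8=0.125$ & $349/2680=0.130$ & $87/640=0.136$\\
 & $\Gamma_{\rm O}$ & $5/24=0.208$ & $7/32=0.219$ & $1/4=0.250$\\
$D_{\rm O}$ & $\Gamma_{\rm Si}$ & $3/20=0.150$ & $43/268=0.160$ & $11/64=0.172$\\
 & $\Gamma_{\rm O}$ & $1/4=0.250$ & $37/144=0.257$ & $5/18=0.278$\\
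\hline\hline
\end{tabular}
\end{table}

\subsection{Variational formula}

For a tagged particle with reversible Markov dynamics, the diffusion constant is the infimum of the Dirichlet form over corrected coordinates \cite{kv}. In our case,
\begin{equation}
D=\inf_f\left\{D_0\Big\langle\sum_v\Big(\frac{\partial F}{\partial x_v}\Big)^2\Big\rangle
+\frac12\Big\langle\sum_{\rm transitions}W\,(F'-F)^2\Big\rangle\right\},
\qquad F=x_o+f .
\label{eq:var}
\end{equation}
Here $x_v$ is one Cartesian coordinate, $W$ is the transition rate, and a prime denotes the value after the transition. The function $f$ depends on the tree and its bond vectors up to an arbitrary finite depth.

For a given tree let $\theta(e)$ be the Gaussian average of $\partial f/\partial b_e^x$. Set $\theta(e)=0$ for absent bonds. We claim that replacing $f$ by $\sum_e\theta(e)b^x_e$ increases neither term of Eq.~(\ref{eq:var}).

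For the first term this is Jensen's inequality. For the second, note that the rates do not depend on bond vectors, so the old and new $b_e^x$ are independent Gaussians of variance $b^2/3$. Integration by parts shows that $\theta'(e)-\theta(e)$ is the coefficient of $b_e^x$ in the linear projection of $F'-F$. The claim then follows from Bessel's inequality.

Consequently $D=\inf_\theta Q(\theta)$, where
\begin{equation}
Q(\theta)=D_0\Big\langle\sum_v\ell_v^2\Big\rangle+\frac{b^2}3\,{\cal E}(\theta),\qquad
{\cal E}(\theta)=\frac12\Big\langle\sum_{\rm transitions}W\sum_e[\theta'(e)-\theta(e)]^2\Big\rangle ,
\label{eq:Q}
\end{equation}
and
\begin{equation}
\ell_v=\theta(e_v)-\sum_{{\rm children}\ v'\ {\rm of}\ v}\theta(e_{v'}),\qquad \theta(e_o)\equiv1 .
\end{equation}
We may think of $\theta$ as a unit flow out of the tagged atom. The first term of $Q$ penalizes leaks $\ell_v$, and the second penalizes rerouting.

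\subsection{Upper bound}

Let every atom divide its inflow equally among its children. Each atom has at least as many children as in the perfect tree. Hence $\sum\theta^2\le1/N_n^0$ at depth $n$, and $\sum\theta^2\le\rho_\alpha$ on a branch into an $\alpha$ atom with unit inflow. Truncating the flow at depth $n$ costs at most $D_0/N_n^0$ in leaks and does not increase ${\cal E}$. Letting $n\to\infty$, we get $D\le b^2{\cal E}/3$.

Consider an $\alpha$ atom $v\ne o$ with inflow $x$, and write $z=z_\alpha$. The inflow depends only on the ancestors of $v$, and transitions at $v$ affect only its own branch. In a gain, the number of children rises from $z-1$ to $z$. The squared changes of their inflows add up to
\begin{equation}
(z-1)\Big(\frac xz-\frac x{z-1}\Big)^2+\frac{x^2}{z^2}=\frac{x^2}{z(z-1)} .
\end{equation}
Gains and losses together thus contribute at most $\Gamma_\alpha\rho_\beta x^2/[z(z-1)]$ to ${\cal E}$.

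In transition (iii), the old and the new branch each carry $\sum\theta^2\le x^2(1+\rho_\beta/z)$. The mean rate is at most $\Gamma_\alpha/z$, so the contribution is at most $\Gamma_\alpha q_\alpha x^2$. The total for $v$ is at most $c^+_\alpha x^2$.

At $o$ the number of children changes between $z$ and $z+1$, which contributes at most $\Gamma_\alpha\rho_\beta/[z(z+1)]$. Finally, $1/N_n^0$ sums to $g_0/[z_\alpha(g_0-1)]$ over odd depths, and to $1/(z_\beta-1)$ times this over even depths $n\ge2$. This gives the upper bound in Eq.~(\ref{eq:bounds}).

\subsection{Lower bound}

We first show that every $\theta$ satisfies
\begin{equation}
{\cal E}(\theta)\ge k\sum_{n\ge1}n\,\Big\langle\sum_{e\ {\rm at\ depth}\ n}\theta(e)^2\Big\rangle .
\label{eq:gap}
\end{equation}
Mark a bond $e$ at depth $n$, and keep only the transitions at the $n+1$ atoms on the path from $o$ through $e$. Let $v$ be such an atom. It has $j$ bonds on the path, with $j=1$ at the two ends and $j=2$ otherwise. Drop the species index and put $m=z+1-j$.

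Hold everything fixed except the coordination of $v$ and its side branches. Counting the ways to place the path at $v$, its normal and defect states have relative weights $(1-M)m$ and $M(z+1)$. Let $u$ be the value of $\theta(e)$ in the normal state, and $u'$ its value after a side branch is gained. Two kinds of terms occur in ${\cal E}$:
\begin{itemize}
\item Gain and loss of a side branch have weighted rate $\Gamma m$ each. Together they contribute $\Gamma m\langle(u-u')^2\rangle$.
\item Release of a path bond, by (ii) or (iii), has weighted rate $\Gamma j$ and deletes $e$. Together with the reverse transition, which creates $e$, it contributes $\Gamma j\langle u'^2\rangle$.
\end{itemize}
The expression $m(u-u')^2+ju'^2$ is at least $mju^2/(z+1)$, and also at least $ju'^2$. Combining these two bounds with weights $1-M$ and $M$ gives
\begin{equation}
\Gamma\left[m(u-u')^2+ju'^2\right]\ge\frac{j\Gamma}{z+1}\left[(1-M)m\,u^2+M(z+1)\,u'^2\right].
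\end{equation}
The bracket on the right is the equilibrium weighting of $\theta(e)^2$. Each path bond has one end of each species, so the prefactors $j\Gamma/(z+1)$ add up to $nk$ along the path. This proves Eq.~(\ref{eq:gap}).

Now let $\phi_n$ be the mean total flow at depth $n$, with $\phi_0=1$. The mean total leak at depth $n$ is $\phi_n-\phi_{n+1}$. The Cauchy--Schwarz inequality at each depth yields
\begin{equation}
Q\ge D_0\sum_{m\ge0}\frac{(\phi_m-\phi_{m+1})^2}{N_m}+\frac{b^2k}3\sum_{n\ge1}\frac{n\phi_n^2}{N_n}.
\end{equation}
From $1=\phi_n+\sum_{m<n}(\phi_m-\phi_{m+1})$ we obtain
\begin{equation}
S_0=\sum_{n\ge1}\frac{n\phi_n}{N_n}+\sum_{m\ge0}S_m(\phi_m-\phi_{m+1}).
\end{equation}
A second use of Cauchy--Schwarz gives
$S_0^2\le Q\,[3S_0/(b^2k)+KS_0^2/D_0]$,
which is the lower bound in Eq.~(\ref{eq:bounds}).

\subsection{Limit of rare defects}

We begin with a single defect. Let $\theta_0$ be the equal-splitting flow in the perfect tree. Let $\theta_v$ be a leak-free flow in the tree whose only defect is the $\alpha$ atom $v\ne o$. Denote the inflows into $v$ by $x$ and $x'$, respectively.

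The difference $\theta_v-\theta_0$ is conserved at every atom, including $o$. By Thomson's principle \cite{lp}, its sum of squares on the parent side is at least $\rho_\beta(x'-x)^2$. By symmetry each child of $v$ receives $x'/z$. The smallest contribution of $v$ to ${\cal E}/\Gamma_\alpha$ at given $x'$ is therefore
\begin{equation}
\rho_\beta\Big[(x'-x)^2+(z-1)\Big(\frac{x'}z-\frac x{z-1}\Big)^2+\frac{x'^2}{z^2}\Big]+q_\alpha x'^2
=\frac{\rho_\beta x^2}{z(z-1)}+p_\alpha(x'-x)^2+q_\alpha x'^2 .
\label{eq:single}
\end{equation}
Minimizing over $x'$ gives the contribution $c^0_\alpha x^2$. For a defect at $o$, equal splitting is optimal. The sum over all defect positions, multiplied by $b^2/3$, is $\Phi_\alpha(c^0)$. It remains to show that this sum is the limit of $D_\alpha$.

For an upper estimate, fix a depth $n$ and call the atoms up to this depth the ball. If $v$ is the only defect in the ball, use the optimal $\theta_v$ there. In all other cases, and outside the ball, use equal splitting, truncated as before. The contributions to ${\cal E}$ are of three kinds:
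\begin{itemize}
\item Transitions in the ball that involve a single defect contribute at most the terms just calculated.
\item Those with two or more defects in the ball, before or after, have total rate $O(M\Gamma)$ and bounded cost.
\item Transitions outside the ball contribute $O(\Gamma/N_n^0)$ in the limit, by the estimate $c^+x^2$.
\end{itemize}
Taking $M_A,M_B\to0$ and then $n\to\infty$ gives $\limsup D_\alpha\le\Phi_\alpha(c^0)$.

For a lower estimate, take nearly minimizing flows $\theta$, for which $Q$ stays bounded. Define $\theta_0$ and $\theta_v$ as their averages given that the ball contains no defect, or only the defect $v$. These events have probabilities of order $1$ and $M$. Since $D_0M\to\infty$, Jensen's inequality forces the leaks of $\theta_0$ and $\theta_v$ in the ball to vanish. By symmetry, $\theta_0$ then tends to equal splitting.

Keep only the transitions among these states, and apply Jensen's inequality to ${\cal E}$. This bounds ${\cal E}$ from below by the single-defect terms for all $v$ in the ball, with resistances truncated at its boundary. For each $v$ the truncated resistances converge to the full ones as $n\to\infty$. All terms are nonnegative, so $\liminf D_\alpha\ge\Phi_\alpha(c^0)$. This completes the derivation of Eq.~(\ref{eq:limit}).

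\section{Correlation of Jumps and Defects}
\label{sec:jumps}

\subsection{Spatial profile of jumps}

On the tree the barycentric position is $\mathbf h_o=\mathbf r_o+\sum_eI_e\mathbf b_e$, where $I_e$ is now the unit current from $o$ to infinity. This current has no leaks, so vibrations leave $\mathbf h_o$ unchanged. In a transition, $\Delta\mathbf h_o$ is an isotropic Gaussian with mean square $b^2\sum_e(I'_e-I_e)^2$. If this equals $s^2b^2$, the probability of a jump larger than $\delta>0$ is
\begin{equation}
\Psi(s)={\rm erfc}(y)+\frac{2y}{\sqrt\pi}e^{-y^2},\qquad y=\sqrt{\frac32}\,\frac{\delta}{sb}.
\end{equation}

Each branch of an atom supplies an independent estimate of its position, with mean square error $b^2$ times the branch resistance. The barycentric position is the conductance-weighted mean of these estimates.

Consider an otherwise perfect network. A gain or loss changes the number of estimates between $z_\alpha$ and $z_\alpha+1$. A pivot replaces one estimate, whose branch has resistance $\rho'=1+\rho_\alpha/z_\beta$. The mean square displacements of the $\alpha$ atom concerned, in units of $b^2$, are respectively
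\begin{equation}
s_\alpha^2=\frac{\rho_\beta}{z_\alpha(z_\alpha+1)},\qquad
\tilde s_\alpha^2=\frac{2\rho'}{[1+(z_\alpha-1)\rho'/\rho_\beta]^2}.
\end{equation}
For Si these are $3/20$ and $4/9$. For O they are $1/3$ and $224/225$.

The displacement spreads along the unchanged branches as in a voltage divider. Each step into an $\alpha$ atom multiplies it by $1-1/\rho_\alpha$. Let $\gamma_l$ be the species at depth $l$. A displacement at depth $n$ then reaches $o$ with the factor
\begin{equation}
t_n=\prod_{l=0}^{n-1}\Big(1-\frac1{\rho_{\gamma_l}}\Big).
\end{equation}
An atom $n$ bonds from an event therefore jumps with probability $\Psi(t_ns)$ or $\Psi(t_n\tilde s)$. In silica the displacement falls by a factor of $3$ per Si--O--Si bridge. This is the spatial correlation of jumps and defects in the model.

\subsection{Strength of the correlation}

Ref.~\cite{vz} measures the correlation by
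$A^{\rm DJ}=\langle\chi^{\rm D}\chi^{\rm J}\rangle/(\langle\chi^{\rm D}\rangle\langle\chi^{\rm J}\rangle)-1$,
where $\chi^{\rm D}$ and $\chi^{\rm J}$ indicate a defect and a jump. Since $\chi^{\rm D}\le1$, any system obeys
\begin{equation}
A^{\rm DJ}\le\frac1{\langle\chi^{\rm D}\rangle}-1 .
\label{eq:ceiling}
\end{equation}

In the model we let $\chi^{\rm J}$ indicate a jump of $\mathbf h_o$ within an infinitesimal window, and evaluate $\chi^{\rm D}$ at its start. Then $A^{\rm DJ}+1=\nu^{\rm D}/(M_\alpha\nu)$. Here $\nu$ is the rate of all jumps of $o$, and $\nu^{\rm D}$ the rate of those that start from a defect state.

{\em For $M_A,M_B\to0$ at fixed $\Gamma_A/\Gamma_B$,}
\begin{equation}
M_\alpha A_\alpha^{\rm DJ}\to\frac{\Gamma_\alpha\Psi(s_\alpha)}{\nu_0},\qquad
\nu_0=\sum_{n\ge0}\left[2N_n^0\Gamma_{\gamma_n}\Psi(t_ns_{\gamma_n})
+N^0_{n+1}\frac{\Gamma_{\gamma_{n+1}}}{z_{\gamma_{n+1}}}\Psi(t_n\tilde s_{\gamma_n})\right].
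\label{eq:A}
\end{equation}
The numerator counts losses at $o$ itself. The two terms of $\nu_0$ count gains and losses at depth $n$, and pivots by atoms at depth $n$. At each fixed depth the rates and resistances tend to these perfect-tree values. We must therefore only show that distant events are uniformly negligible.

A transition at $v\ne o$ alters only the branch starting with $e_v$. Remove this branch. Let $V$ be the potential that the unit current from $o$ then produces at the parent of $v$, and $R$ the resistance from the parent to infinity. Attaching a branch of resistance $\rho$ draws the current $I_{e_v}=V/(R+\rho)$. It changes the flow by an amount whose sum of squares is $V^2/(R+\rho)$.

Both $R$ and $\rho$ are bounded, and $\rho\ge1$. Hence $\sum_e(I'_e-I_e)^2\le4V^2\le CI_{e_v}^2$, where $C$ depends only on the valences. Given the rest of the tree, which fixes $V$, the mean rate of transitions at $v$ is at most $3\Gamma$, with $\Gamma=\max(\Gamma_A,\Gamma_B)$. By Chebyshev's inequality, events at depth $n$ cause jumps at a rate of at most
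\begin{equation}
\frac{3C\,\Gamma b^2}{\delta^2}\Big\langle\sum_{e\ {\rm at\ depth}\ n}I_e^2\Big\rangle .
\end{equation}
The currents at depth $n$ add up to one, so this sum is at most the largest of them. That current decays exponentially in $n$, because every $A$ atom divides its inflow among at least two branches of comparable resistance.

The limit may thus be taken term by term. The same estimate holds given that $o$ is a defect, so events at other atoms add only $O(M\Gamma)$ to $\nu^{\rm D}$. This proves Eq.~(\ref{eq:A}).

The correlation therefore grows as $1/M_\alpha$, the fastest growth that Eq.~(\ref{eq:ceiling}) permits. At fixed $\delta/b$ and $\Gamma_A/\Gamma_B$, its activation energy is the defect formation energy.

\section{Comparison with Simulations of BKS Silica}
\label{sec:data}

Suppose that $M\propto e^{-E_M/k_BT}$ and $\tau\propto e^{E_\tau/k_BT}$ for each defect type. By Eq.~(\ref{eq:limit}), $D_\alpha$ is a positive combination of the two turnover rates. Its activation energy is thus a weighted mean of the two sums
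\begin{equation}
E_M+E_\tau .
\label{eq:sum}
\end{equation}
Table~\ref{tab:data} forms these sums from the fits of Ref.~\cite{vz}. The lifetime used there is the time at which the correlation falls to $0.1$, which in the model is $\tau\ln10$.

\begin{table}[h]
\caption{Activation energies in eV from Ref.~\cite{vz}, and their sums. SiO and OSi defects are wrongly coordinated Si and O atoms. SiSi and OO defects have the wrong number of like neighbors.}
\label{tab:data}
\begin{tabular}{lcccc}
\hline\hline
 & SiO & OSi & SiSi & OO\\ \hline
$E_M$ & 2.0 & 1.7 & 1.5 & 0.36\\
$E_\tau$ & 2.92 & 3.37 & 3.76 & 4.39\\
$E_M+E_\tau$ & 4.92 & 5.07 & 5.26 & 4.75\\
\hline\hline
\end{tabular}
\end{table}

With no adjustable parameter, the theory places both diffusion energies between $4.92$ and $5.07$~eV. The measured values \cite{hk} lie $0.26$~eV below this interval for O and $0.11$~eV above it for Si. By contrast, the activation energy of the jump fraction misses them by $1.8$ and $2.3$~eV. The fits rest on four temperatures, and the two simulations differ in size and density, so the comparison has limited precision.

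The SiSi and OO sums are each within $0.1$~eV of the diffusion energy of the same species. This is an observation and not a consequence of our derivation. It suggests that all four defect types are renewed by the same bond exchanges, although their lifetimes differ greatly.

The model also shows how such a spread of lifetimes can arise. Each visit of a defect releases a given bond with probability $1/(z_\alpha+1)$. For rare defects a bond therefore lives for a time $\tau_B=1/k$, which is of order $\tau/M$. Any feature tied to the identity of an atom's neighbors outlives the coordination defects by a factor of order $1/M$. OO defects are plausibly such a feature.

For any ratio $\Gamma_{\rm Si}/\Gamma_{\rm O}$, Table~\ref{tab:coef} further gives
\begin{equation}
0.77\,b^2\le D_{\rm O}\tau_B\le0.81\,b^2,\qquad 0.65\,b^2\le D_{\rm Si}\tau_B\le0.66\,b^2 .
\end{equation}
With $b=1.6$~\AA\ this is $D_{\rm O}\tau_B\approx2$~\AA$^2$, a prediction for the product studied in Ref.~\cite{hk}.

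Finally, Eq.~(\ref{eq:ceiling}) bears on the weak correlation found for OO defects. At $2500$~K the fitted defect fractions limit $A^{\rm DJ}$ to less than $20$ for OO defects, but to about $700$ for OSi defects. A small value of $A^{\rm DJ}$ for OO defects does not by itself show weak coupling to jumps.

\section{Summary and Conclusions}
\label{sec:summary}

We have shown that, for any dynamics of a connected network, long time transport is a sum over bond changes. Every cluster of barycentric jumps is led by a rebonded atom. These statements apply directly to existing trajectories of BKS silica.

For a tree network with mobile defects we went further. The defect fractions and lifetimes, together with the bond length, confine the diffusion constants to a narrow interval and determine them exactly when defects are rare. In that limit we also obtained the spatial profile of jumps and the amplitude of their correlation with defects. The formulas hold for general valences. They give the same coefficients for BeF$_2$ as for SiO$_2$, and cover B$_2$O$_3$ with $(z_A,z_B)=(3,2)$.

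These quantitative laws are derived for the mean-field model only, and we have not proved them for the BKS potential. The model has no rings, bond angles or excluded volume, and it omits under-coordinated defects and the creation of defect pairs. It gives $D_{\rm O}/D_{\rm Si}\approx1.2$ and so misses the growing decoupling of the two species, which has been attributed to local rotational processes \cite{sh}. It also lacks the unproductive jumps that would be needed to reproduce the $2.89$~eV of the jump fraction.

Evaluating Eq.~(\ref{eq:dipole}) along simulated trajectories would separate such jumps from those that carry transport. It would also show how far rings change the coefficients of Table~\ref{tab:coef}.

\end{document}
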